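\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\ddt}{\frac{\textup{d}}{\textup{d}t}}
\newcommand{\dt}{\,\textup{d}t}
\newcommand{\ds}{\,\textup{d}s}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[The Blackstock equation with large data]{Global well-posedness of the Blackstock equation of nonlinear acoustics for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L70, 35A01, 35B65}
\keywords{nonlinear acoustics, Blackstock's equation, large data, global regularity, strongly damped wave equation}

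\begin{document}

\begin{abstract}
Sound waves of high intensity change the speed at which they travel. Blackstock's equation describes this effect in thermoviscous fluids, but its global theory in two and three dimensions has been limited to small data. We prove that the Dirichlet problem is globally well-posed for data of any size, provided that the squared speed of sound is initially non-negative. In three dimensions, this holds if the parameter of nonlinearity satisfies $0<B/A\le 4/3$, which includes every ideal gas. In two dimensions, it holds for every $B/A>0$, and so also for water and soft tissue. The proof treats the squared speed of sound as the temperature in a coupled wave--heat system.
\end{abstract}

\maketitle

\section{Introduction}

Sound of large amplitude is used in ultrasonic cleaning, sonochemistry, and medical therapy, and the linear wave equation does not describe it well~\cite{HB}. Compression raises the local speed of sound and steepens the wave, while viscosity and heat conduction smooth it. A basic question about any model of this competition is whether a sufficiently strong wave can become singular in finite time.

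We study this question for the Blackstock equation~\cite{Blackstock,Crighton}
\begin{equation}\label{eq:phys}
\psi_{tt}-\Big(c^2+\frac BA\,\psi_t\Big)\Delta\psi-b\Delta\psi_t=2\nabla\psi\cdot\nabla\psi_t
\end{equation}
for the acoustic velocity potential $\psi$, on a bounded domain in $\R^d$ with Dirichlet conditions. We show that no singularity forms, whatever the size of the data, if
\[
d=3\ \text{ and }\ 0<B/A\le 4/3,\qquad\text{or}\qquad d=2\ \text{ and }\ B/A>0.
\]
Apart from regularity, we only require that the squared speed of sound $c^2+\frac BA\psi_t$ is non-negative at the initial time.

Global existence and exponential decay for \eqref{eq:phys} were proved for small data by Fritz, Nikoli\'c, and Wohlmuth~\cite{FNW}. Nikoli\'c and Said-Houari~\cite{NS23} reduced the requirement to smallness in $H^2\times H^1$, and nonlocal damping is treated in~\cite{KMN}. The related Westervelt and Kuznetsov equations have an extensive small-data theory as well~\cite{MU,KL,MW}. For them, Boudjeriou and Winkler~\cite{BW} have recently shown that smallness in first-order Sobolev norms suffices. For the single value $B/A=2$, equation \eqref{eq:phys} coincides with a chemotaxis model of Levine and Sleeman~\cite{LS}; see~\cite{GXZZ,MWZ} for large solutions of that model on the line and~\cite{PWZ} for perturbative results in the plane. We know of no earlier theorem that gives global strong solutions of \eqref{eq:phys} for large data in three dimensions, or in two dimensions for the values of $B/A$ of gases or liquids.

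Our starting point is the analysis of the Westervelt--Pennes system by Nikoli\'c and Said-Houari~\cite{NS22}. In that work the speed of sound depends on a temperature that solves a heat equation, and only the pressure has to be small. The temperature may be large because each term created by the time derivative of a coefficient is split, by Ladyzhenskaya's inequality, into a part absorbed by the dissipation and a part left to Gronwall's lemma. We observe that in \eqref{eq:phys} the squared speed of sound $\theta$ solves a heat equation itself. Since $\theta$ determines $\psi$, removing the smallness of this ``temperature'' removes smallness altogether. Two facts make the splitting applicable. First, the equation has an exact energy for every value of $B/A$. Second, if $B/A<2$, then high powers of $e^{\psi}\theta$ are subsolutions of a heat equation whose potential comes only from the time derivative of the weight $e^\psi$.

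Liquids and tissues have $B/A>2$ and are harder. The subsolution property is lost, and the energy controls $\theta$ and $|\nabla\psi|^2$ only in $L^1$, which is scale-invariant in the plane. We exclude concentration by a weighted space-time estimate. It implies that the radius of regularity around a point can shrink by a fixed factor only if $\int\theta\dt$ grows by a fixed amount at that point. Trudinger's inequality then rules out blow-up.

Several other tools are borrowed. Exponential weights like ours are standard in chemotaxis with a non-diffusing signal~\cite{FT,CPZ}. The function $F$ below is an analogue of the effective viscous flux~\cite{Hoff,PWZ}. Reducing regularity to smallness of a local energy follows the theory of harmonic maps~\cite{Schoen,Struwe}, and Lemma~\ref{lem:BM} uses the level-set splitting of Bottaro and Marina~\cite{BM}.

Section~\ref{sec:model} rewrites \eqref{eq:phys} as a wave--heat system and lists the tools we need. Section~\ref{sec:local} contains the local theory, the energy identity, and a continuation criterion. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:global}. The questions that we leave open are discussed at the end.

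\section{The Blackstock model as a wave--heat system}\label{sec:model}

In \eqref{eq:phys}, $c>0$ is the ambient speed of sound, $b>0$ the sound diffusivity, and $B/A>0$ the parameter of nonlinearity. An ideal gas with adiabatic exponent $\gamma$ has $B/A=\gamma-1\le2/3$. Water has $B/A\approx5$, and soft tissues have somewhat larger values~\cite{HB}.

We measure length in units of $b/c$, time in units of $b/c^2$, and $\psi$ in units of $b/(B/A)$. One parameter remains:
\[
a=\frac{2}{B/A}>0.
\]
Let $\Om\subset\R^d$, $d\in\{2,3\}$, be a bounded, connected, open set with smooth boundary. The problem becomes
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
&\psi_{tt}-(1+\psi_t)\Delta\psi-\Delta\psi_t=a\nabla\psi\cdot\nabla\psi_t&&\text{in }\Om\times(0,T),\\
&\psi=0&&\text{on }\partial\Om\times(0,T),\\
&(\psi,\psi_t)|_{t=0}=(\psi_0,\psi_1).
\end{aligned}\right.
\end{equation}
The squared speed of sound $\theta=1+\psi_t$ then satisfies
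\begin{equation}\label{eq:theta}
\theta_t-\Delta\theta=\theta\Delta\psi+a\nabla\psi\cdot\nabla\theta,\qquad\theta|_{\partial\Om}=1.
\end{equation}
We impose one condition on the data and one on the medium.

\begin{assumption}\label{as:sign}
We have $1+\psi_1\ge0$ in $\Om$.
\end{assumption}

\begin{assumption}\label{as:a}
Either $d=2$ and $a>0$, or $d=3$ and $a\ge3/2$.
\end{assumption}

Where $\theta<0$, the undamped part of the equation is elliptic, and singularities can occur. For example, for $a=1$ and small $\varepsilon>0$, the spatially periodic solution
\[
\psi=-2t+\log\big(1-2\varepsilon e^{\lambda t}\cos x_1+\varepsilon^2e^{2\lambda t}\big),\qquad\lambda=\tfrac{\sqrt5-1}{2},
\]
of Levine and Sleeman~\cite{LS} starts with $\theta<0$ and blows up in finite time.

\subsection*{Two derived quantities}
Substituting $\theta=e^{-\psi}z$ into \eqref{eq:theta} cancels the term with $\Delta\psi$. The function $z=e^\psi\theta$ solves
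\begin{equation}\label{eq:z}
z_t-\Delta z=(a-2)\nabla\psi\cdot\nabla z+\big(\psi_t-(a-1)|\nabla\psi|^2\big)z,\qquad z|_{\partial\Om}=1.
\end{equation}
Next, let
\[
F=\theta-\Delta\psi-\frac a2|\nabla\psi|^2.
\]
Since $\nabla\psi_t=\nabla\theta$, equation \eqref{eq:theta} is equivalent to each of the identities
\begin{equation}\label{eq:F}
F_t=\theta\Delta\psi,\qquad F_t+\theta F=\theta\Big(\theta-\frac a2|\nabla\psi|^2\Big).
\end{equation}
For $t_0\le t$ we set
\begin{equation}\label{eq:W}
W(x;t_0,t)=\int_{t_0}^t\theta(x,s)\ds=\psi(x,t)-\psi(x,t_0)+t-t_0.
\end{equation}
Solving the second equation in \eqref{eq:F} for almost every $x$ gives
\begin{equation}\label{eq:Fsol}
F(t)=e^{-W(\cdot;t_0,t)}F(t_0)+\int_{t_0}^te^{-W(\cdot;s,t)}\,\theta\Big(\theta-\frac a2|\nabla\psi|^2\Big)\ds.
\end{equation}

\subsection*{Auxiliary results}
We write $\|\cdot\|_q$ for the norm of $L^q(\Om)$ and $\avg{u}{S}$ for the mean of $u$ over a set $S$. The open ball with center $x$ and radius $r$ is $B_r(x)$, and $B_r=B_r(0)$. Let
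\[
Y_0=W^{2,6}(\Om)\cap W_0^{1,6}(\Om),\qquad Y_1=W^{5/3,6}(\Om)\cap W^{1,6}_0(\Om).
\]
Then $H^3(\Om)\cap H^1_0(\Om)\subset Y_0\subset Y_1\subset C^1(\overline\Om)$, and $\|\Delta u\|_6$ is an equivalent norm on $Y_0$.

Ladyzhenskaya's inequality $\|u\|_4\le C\|u\|_2^{1-d/4}\|\nabla u\|_2^{d/4}$ and Young's inequality give the splitting that we take from~\cite{NS22}:
\begin{equation}\label{eq:split}
\int_\Om|f|u^2\le\varepsilon\|\nabla u\|_2^2+C(\varepsilon)\|f\|_2^{4/(4-d)}\|u\|_2^2,\qquad u\in H_0^1(\Om).
\end{equation}
Besides the maximum principle and the Gagliardo--Nirenberg inequalities, we use four classical results. In the last three, $d=2$.

\smallskip\noindent
\textbf{(P1)} \emph{Maximal regularity} \cite[Ch.~IV, Theorem~9.1, and Ch.~II, Lemma~3.4]{LSU}. Let
\[
Z_T=W^{1,6}(0,T;L^6(\Om))\cap L^6(0,T;Y_0)\cap C([0,T];Y_1),
\]
with the sum of the three norms. For $u_0\in Y_1$ and $f\in L^6(\Om\times(0,T))$, the problem $u_t-\Delta u=f$, $u(0)=u_0$, has a unique solution in $Z_T$, and
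\[
\|u\|_{Z_T}\le C_0\big(\|u_0\|_{Y_1}+\|f\|_{L^6(\Om\times(0,T))}\big).
\]
The constant $C_0$ is uniform for $T$ in bounded sets.

\smallskip\noindent
\textbf{(P2)} \emph{H\"older estimates} \cite[Theorems~9.11 and~9.13]{GT}, \cite[Ch.~III, Theorem~10.1]{LSU}. There is $r_0=r_0(\Om)\in(0,1]$ with the following property. Let $y\in\overline\Om$, $0<\lambda\le r_0$, $D=\lambda^{-1}(\Om-y)$, and $D_\rho=D\cap B_\rho$. Then $|D_\rho|\ge\rho^2$ for $\rho\le2$. Moreover:
\begin{itemize}
\item If $u=0$ on $\partial D\cap B_2$ and $\|\nabla u\|_{L^\infty(D_2)}+\|\Delta u\|_{L^6(D_2)}\le L$, then $\nabla u$ is H\"older continuous on $D_1$.
\item Let $u_t-\Delta u=\beta\cdot\nabla u+f$ in $D_2\times(0,s)$, with $u$ constant on $(\partial D\cap B_2)\times(0,s)$. If $|u|$, $|\beta|$, $|\nabla u(0)|$, and $\sup_t\|f(t)\|_{L^6(D_2)}$ are at most $L$, then $u(s)$ is H\"older continuous on $D_1$.
\end{itemize}
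The H\"older exponents and norms depend only on $L$ and $\Om$.

\smallskip\noindent
\textbf{(P3)} \emph{Harnack's inequality} \cite{AS}. Let $u>0$ solve $u_t-\Delta u=\beta\cdot\nabla u+qu$ in $B_{R+1/2}\times(0,s]$, where $R,|\beta|,|q|\le L$. For $0<\tau<1$,
\[
u(x,t)\le C(L,\tau)\,u(0,t+\tau)\qquad\text{if }|x|\le R+\tfrac14,\quad\tau\le t\le s-\tau.
\]

\noindent
\textbf{(P4)} \emph{Trudinger's inequality} \cite[Ch.~7]{GT}. If $S$ is a disc, $\|\nabla u\|_{L^2(S)}\le L$, and $q>0$, then
\[
\big\langle\exp\big(q|u-\avg{u}{S}|\big)\big\rangle_{S}\le C(q,L).
\]
If $u\in H_0^1(\Om)$ and $\|\nabla u\|_2\le L$, then $\int_\Om e^{q|u|}\le C(q,L,\Om)$.

\smallskip
The following lemma is needed only for the borderline value $a=1$.

\begin{lemma}\label{lem:BM}
Let $d=2$, and let $u\ge0$ be Lipschitz on $\overline\Om$ and zero on $\partial\Om$. If $|\nabla u|\le f+\beta u$ with $f,\beta\ge0$ and $\|\beta\|_2\le L$, then $\|u\|_2\le C(L)\|f\|_1$.
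\end{lemma}

\begin{proof}
We use the Sobolev inequality $\|v\|_2\le\|\nabla v\|_1$ on $W_0^{1,1}(\Om)$. Since $\nabla u=0$ almost everywhere on each level set of $u$, the integral of $\beta^2$ over $\{u<s,\ \nabla u\neq0\}$ is continuous in $s$. Hence there are levels $0=s_0<\dots<s_n=\infty$, with $n\le1+4L^2$, such that $\|\beta\|_{L^2(S_j)}\le1/2$ for $S_j=\{s_{j-1}<u<s_j,\ \nabla u\ne0\}$. Put $u_j=\min(u,s_j)-\min(u,s_{j-1})$. Then $\nabla u_j=\mathbf 1_{S_j}\nabla u$, and $u=u_1+\dots+u_j$ on $S_j$. Therefore
\[
\|u_j\|_2\le\|f\|_1+\frac12\sum_{i\le j}\|u_i\|_2.
\]
By induction, $\|u\|_2\le\sum_j\|u_j\|_2\le2^{n+1}\|f\|_1$.
\end{proof}

\section{Analysis of local solutions}\label{sec:local}

\subsection*{Energies}
Define $H$ by $H''(s)=s^{a-2}$ and $H(1)=H'(1)=0$. Thus
\[
H(s)=\frac{s^a-1-a(s-1)}{a(a-1)}\quad(a\ne1),\qquad H(s)=s\log s-s+1\quad(a=1).
\]
This function is continuous and non-negative on $[0,\infty)$, and
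\begin{equation}\label{eq:H}
sH'(s)=aH(s)+s-1,\qquad s+s^a\le C(1+H(s)).
\end{equation}
The energy density, the energy, and the dissipation rate are
\[
E=H(\theta)+\frac12|\nabla\psi|^2,\qquad\mathcal E(t)=\int_\Om E,\qquad\mathcal D(t)=\int_\Om\theta^{a-2}|\nabla\theta|^2.
\]
To leading order in $\psi_t$, $\mathcal E$ is the usual energy of the wave equation.

\subsection*{Solution spaces}
We look for solutions in
\[
X_T=W^{1,6}(0,T;Y_0)\cap W^{2,6}(0,T;L^6(\Om)).
\]
If $\psi\in X_T$, then $\psi_t\in Z_T$. In particular, $\psi$, $\theta$, and their gradients are continuous on $\overline\Om\times[0,T]$. All derivatives in the identities of Section~\ref{sec:model} belong to $L^6(\Om\times(0,T))$, which justifies the chain rules and integrations by parts below.

\begin{proposition}\label{prop:local}
Let $a>0$ and $(\psi_0,\psi_1)\in Y_0\times Y_1$, and let Assumption~\ref{as:sign} hold. There is a maximal time $T_*\in(0,\infty]$ such that \eqref{eq:ibvp} has a unique solution in $X_T$ for every $T<T_*$. For each such $T$, the solution depends continuously on the data. Moreover:
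\begin{enumerate}
\item[(i)] $\theta>0$ on $\overline\Om\times(0,T_*)$.
\item[(ii)] For $0\le t<T_*$,
\begin{equation}\label{eq:energy}
\mathcal E(t)+\int_0^t\mathcal D(s)\ds=\mathcal E(0).
\end{equation}
\item[(iii)] If $T_*<\infty$, then $\theta$ is unbounded on $\Om\times(0,T_*)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.} For $u\in Z_T$ with $T\le1$, put
\[
\psi=\psi_0+\int_0^tu\ds,\qquad\mathcal N(u)=(1+u)\Delta\psi+a\nabla\psi\cdot\nabla u.
\]
Then
\begin{equation}\label{eq:N}
\|\mathcal N(u)(t)\|_6\le C(1+\|u(t)\|_{Y_1})\|\psi(t)\|_{Y_0},\qquad\|\psi(t)\|_{Y_0}\le\|\psi_0\|_{Y_0}+\|u\|_{Z_T}.
\end{equation}
The map $\mathcal N$ is a polynomial of degree two in $(\psi_0,u)$. So on the set where $\|\psi_0\|_{Y_0}\le R$ and $\|u\|_{Z_T}\le R$, both its norm in $L^6(\Om\times(0,T))$ and its Lipschitz constant are at most $C(R)T^{1/6}$. Let $\mathcal Tu$ be the solution from (P1) with $f=\mathcal N(u)$ and $u_0=\psi_1$, and take $R\ge1+\|\psi_0\|_{Y_0}+C_0\|\psi_1\|_{Y_1}$. For small $T=T(R)$, the map $\mathcal T$ is a contraction of the ball of radius $R$. Its fixed point gives a solution, which is a Lipschitz function of the data. The same Lipschitz bound on short intervals gives uniqueness. Iterating, we obtain the maximal solution and continuous dependence. We also find that $\|\psi(t)\|_{Y_0}+\|\psi_t(t)\|_{Y_1}$ is unbounded if $T_*<\infty$.

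\emph{Positivity.} The coefficients in \eqref{eq:z} are bounded on $\Om\times(0,T)$ for $T<T_*$. Since $z(0)\ge0$ and $z=1$ on $\partial\Om$, the weak and strong maximum principles give $z>0$ for $t>0$. This proves (i).

\emph{Energy identity.} Multiply \eqref{eq:theta} by $H'(\theta)$ and add $\partial_t\frac12|\nabla\psi|^2=\nabla\psi\cdot\nabla\theta$. By \eqref{eq:H},
\[
\theta H'(\theta)\Delta\psi+\nabla\psi\cdot\nabla\big(aH(\theta)+\theta\big)=\dv\big(\theta H'(\theta)\nabla\psi\big).
\]
Hence, for $t>0$,
\begin{equation}\label{eq:localenergy}
E_t+\theta^{a-2}|\nabla\theta|^2=\dv\big(H'(\theta)(\nabla\theta+\theta\nabla\psi)\big).
\end{equation}
The flux vanishes on $\partial\Om$ because $H'(1)=0$. Integrating, and using the continuity of $\mathcal E$ at $t=0$, we obtain (ii).

\emph{Continuation.} Suppose that $T_*<\infty$ and $\theta\le M$, where $M\ge1$. For $t_0\le t<T_*$, the Gagliardo--Nirenberg inequality $\|\nabla v\|_{12}^2\le C\|v\|_\infty\|\Delta v\|_6$ on $Y_0$ gives
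\[
\|\nabla\psi(t)\|_{12}^2\le2\|\nabla\psi(t_0)\|_{12}^2+CM(T_*-t_0)\|\Delta\psi(t)-\Delta\psi(t_0)\|_6.
\]
By the definition of $F$ and the first identity in \eqref{eq:F},
\[
\|\Delta\psi(t)\|_6\le\|\theta(t)\|_6+\frac a2\|\nabla\psi(t)\|_{12}^2+\|F(t_0)\|_6+M\int_{t_0}^t\|\Delta\psi\|_6\ds.
\]
Fix $t_0$ so close to $T_*$ that the term $\|\Delta\psi(t)\|_6$ coming from the gradient can be absorbed on the left. Gronwall's lemma then bounds $\|\psi(t)\|_{Y_0}$ on $[0,T_*)$. Now (P1) and \eqref{eq:N} yield
\[
\|\psi_t(t)\|_{Y_1}^6\le C+C\int_0^t\|\psi_t\|_{Y_1}^6\ds,
\]
so $\|\psi_t(t)\|_{Y_1}$ is bounded too. This contradicts $T_*<\infty$ and proves (iii).
\end{proof}

\section{Global well-posedness of the nonlinear problem}\label{sec:global}

We can now state the main result. It involves no restriction on the size of the data.

\begin{theorem}\label{thm:main}
Let $(\psi_0,\psi_1)\in Y_0\times Y_1$, and let Assumptions~\ref{as:sign} and~\ref{as:a} hold. Then \eqref{eq:ibvp} has a unique solution that belongs to $X_T$ for every $T>0$. It satisfies $1+\psi_t>0$ and the energy identity \eqref{eq:energy} for all $t>0$. For every $T$, it depends continuously on the data in the norm of $X_T$.
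\end{theorem}

The proof occupies the rest of this section. Suppose that $T:=T_*<\infty$. By Proposition~\ref{prop:local}, we reach a contradiction once we show that $\theta$ is bounded on $Q=\Om\times(0,T)$. After moving the initial time slightly forward, we may assume that $\theta>0$ on $\overline\Om\times[0,T)$.

From now on, $C$ and the constants hidden in $\lesssim$ may depend on $\Om$, $a$, $T$, and the data. They never depend on the times in $[0,T)$ or on the balls under consideration. Since $\psi_t>-1$, we have $\psi\ge\psi_0-T$, and so
\begin{equation}\label{eq:lower}
e^{-\psi}\lesssim1,\qquad\theta\lesssim z\qquad\text{in }Q.
\end{equation}

\subsection*{The case $a\ge1$}
We first show that the energy supplies the integrability that \eqref{eq:split} requires.

\begin{lemma}\label{lem:Lambda}
If $a\ge d/2$, then $\Lambda(t):=\|\theta(t)\|_2^{4/(4-d)}$ belongs to $L^1(0,T)$.
\end{lemma}

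\begin{proof}
By \eqref{eq:H} and \eqref{eq:energy}, the function $v=\theta^{a/2}$ belongs to $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Since $a\ge d/2$, we have $\theta\le1+v^{4/d}$. We apply the Gagliardo--Nirenberg inequality $\|v\|_{8/d}\lesssim\|v\|_2^{1-\alpha}\|v\|_{H^1}^\alpha$ with $\alpha=d(4-d)/8$ and find
\[
\Lambda\lesssim1+\|v\|_{8/d}^{2/\alpha}\lesssim1+\|v\|_{H^1}^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:gas}
If $a>1$ and $\Lambda\in L^1(0,T)$, then $\theta$ is bounded on $Q$.
\end{lemma}

\begin{proof}
Let $h=z^m$ with $m\ge a^2/(4(a-1))$, and write $\xi=\nabla z/z$. By \eqref{eq:z},
\[
h_t-\Delta h=mh\Big(\psi_t-(m-1)|\xi|^2+(a-2)\,\xi\cdot\nabla\psi-(a-1)|\nabla\psi|^2\Big).
\]
The condition on $m$ says that $(a-2)^2\le4(m-1)(a-1)$. So the quadratic form in $(\xi,\nabla\psi)$ is non-positive, and
\begin{equation}\label{eq:sub}
h_t-\Delta h\le m\theta h,\qquad h|_{\partial\Om}=1.
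\end{equation}
We test with $w=(h-1)_+\in H_0^1(\Om)$ and use \eqref{eq:split}:
\[
\frac12\ddt\|w\|_2^2+\|\nabla w\|_2^2\le m\int_\Om\theta(w^2+w)\le\|\nabla w\|_2^2+C_m(1+\Lambda)(1+\|w\|_2^2).
\]
Gronwall's lemma bounds $\|w(t)\|_2$ on $[0,T)$. Since $m$ can be arbitrarily large, $z\in L^\infty(0,T;L^q)$ for every $q<\infty$. By \eqref{eq:lower}, the same holds for $\theta$.

Now fix $m$. The right-hand side of \eqref{eq:sub} belongs to $L^\infty(0,T;L^2)$. The comparison principle and the $L^2$--$L^\infty$ bound for the Dirichlet heat semigroup give
\[
\|h(t)\|_\infty\le\|h(0)\|_\infty+C\int_0^t(t-s)^{-d/4}\ds\lesssim1.
\]
Thus $z$ is bounded, and so is $\theta$.
\end{proof}

Lemmas~\ref{lem:Lambda} and~\ref{lem:gas} prove Theorem~\ref{thm:main} for $d=3$, and for $d=2$ when $a>1$. At $a=1$ no choice of $m$ is admissible. We treat this value separately so that the range of parameters has no gap.

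\begin{lemma}\label{lem:one}
If $d=2$ and $a=1$, then $\theta$ is bounded on $Q$.
\end{lemma}

\begin{proof}
With $\omega=e^{-\psi}\lesssim1$, equation \eqref{eq:z} reads
\begin{equation}\label{eq:zone}
\omega z_t-\dv(\omega\nabla z)=\psi_t\,\omega z.
\end{equation}
Let $m\ge1$, $w=(z^m-1)_+$, and $u=\omega w^2$. Testing with $mz^{m-1}w$ and dropping a non-negative term gives
\[
\frac12\ddt\|u\|_1+\int_\Om\omega|\nabla w|^2\le\int_\Om\psi_t\,\omega\big((m-\tfrac12)w^2+mw\big)\le C_m\|\theta\|_2(1+\|u\|_2).
\]
We have $|\nabla u|\le2\omega w|\nabla w|+|\nabla\psi|u$, and $\|\nabla\psi\|_2\lesssim1$ by \eqref{eq:energy}. So Lemma~\ref{lem:BM} gives the weighted Ladyzhenskaya inequality
\[
\|u\|_2\lesssim\|u\|_1^{1/2}\Big(\int_\Om\omega|\nabla w|^2\Big)^{1/2}.
\]
By Young's inequality, $\ddt\|u\|_1\le C_m(1+\Lambda)(1+\|u\|_1)$. Hence $\|u\|_1$ is bounded, by Lemma~\ref{lem:Lambda}. By (P4), so is $\|w\|_1\le\|u\|_1^{1/2}\|e^\psi\|_1^{1/2}$. It follows that $z,\theta\in L^\infty(0,T;L^q)$ for all $q<\infty$.

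By \eqref{eq:Fsol}, $F(t)\le|F(0)|+\int_0^t\theta^2\ds$, so $F_+$ is bounded in $L^6(\Om)$. The function $U=e^{\psi/2}$ equals $1$ on $\partial\Om$ and satisfies
\[
-\Delta U=\tfrac12U(F-\theta)\le\tfrac12UF_+.
\]
The right-hand side is bounded in $L^2(\Om)$ by (P4). Therefore $U\lesssim1$, that is, $\omega\gtrsim1$.

Finally, we test \eqref{eq:zone} with $z_k=(z-k)_+$, where $k\ge\max z(0)\ge1$:
\[
\frac12\ddt\int_\Om\omega z_k^2+\int_\Om\omega|\nabla z_k|^2=\int_\Om\psi_t\,\omega\big(z-\tfrac12z_k\big)z_k\le\int_\Om\theta^2z_k.
\]
Let $\nu(k)$ be the measure of $\{z>k\}\subset Q$. By Ladyzhenskaya's and H\"older's inequalities,
\[
\|z_k\|_{L^4(Q)}^2\lesssim\|\theta^2\|_{L^4(Q)}\|z_k\|_{L^4(Q)}\,\nu(k)^{1/2}.
\]
Thus $\nu(k')\lesssim(k'-k)^{-4}\nu(k)^2$ for $k'>k$. By Stampacchia's lemma~\cite[Ch.~II, Lemma~B.1]{KS}, a non-increasing function $\nu\ge0$ with this property vanishes for large $k$. So $z$ and $\theta$ are bounded.
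\end{proof}

\subsection*{The case $d=2$, $0<a<1$}
Here we work with the positive continuous density
\[
\mu=\theta+\frac{1-a}{2}|\nabla\psi|^2.
\]
Equations \eqref{eq:theta} and \eqref{eq:F} give two conservation laws:
\begin{equation}\label{eq:cons}
\mu_t=\dv(\nabla\theta+\theta\nabla\psi),\qquad\Big(F+\frac12|\nabla\psi|^2\Big)_t=\dv(\theta\nabla\psi).
\end{equation}
By \eqref{eq:H}, $\mu\lesssim1+E$. The energy identity therefore implies
\begin{equation}\label{eq:basic}
\int_\Om\mu(t)\lesssim1,\qquad\|\nabla W(\cdot;t_0,t)\|_2\lesssim1\qquad(0\le t_0\le t<T).
\end{equation}
Since $W\ge0$ and $\int_0^te^{-W(x;s,t)}\theta(x,s)\ds\le1$, formula \eqref{eq:Fsol} gives, for almost every $x$,
\begin{align}
|F(x,t)|&\le|F(x,0)|+C\max_{0\le s\le t}\mu(x,s),\label{eq:F1}\\
|F(x,t)|&\le|F(x,t_0)|+C\int_{t_0}^t\theta\mu\ds.\label{eq:F2}
\end{align}
The next lemma is the space-time estimate on which the argument rests.

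\begin{lemma}\label{lem:G}
For $t_1<T$, let
\[
G(x;t_1)=\int_0^{t_1}e^{-2W(x;t,t_1)}\,\theta(x,t)\mu(x,t)\dt.
\]
Then $\int_\Om G(\cdot;t_1)\lesssim1$. Moreover, if $t_0\le t_1$, $V=W(\cdot;t_0,t_1)$, and $G=G(\cdot;t_1)$, then
\begin{equation}\label{eq:GV}
\int_{t_0}^{t_1}\theta\mu\dt\le e^{2V}G,\qquad\int_{t_0}^{t_1}\theta|\nabla\psi|\dt\lesssim V^{1/2}e^VG^{1/2}\qquad\text{in }\Om.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=e^{-2W(\cdot;t,t_1)}$, $\zeta=\nabla\psi(t_1)$, and $\xi=\nabla\psi(t)-\zeta$. Then $0<g\le1$ and
\[
g_t=2\theta g,\qquad\nabla g=2g\xi,\qquad\xi_t=\nabla\theta.
\]
On $\partial\Om$, $g$ equals $g_0(t)=e^{-2(t_1-t)}$. Testing the first law in \eqref{eq:cons} with $g-g_0$ gives
\[
\ddt\int_\Om(g-g_0)\mu=2\int_\Om\theta g\mu-2g_0\int_\Om\mu-2\int_\Om g\,\xi\cdot(\nabla\theta+\theta\nabla\psi).
\]
We also have
\[
\ddt\int_\Om g|\xi|^2=2\int_\Om\theta g|\xi|^2+2\int_\Om g\,\xi\cdot\nabla\theta.
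\]
The terms with $\nabla\theta$ cancel in the sum. Furthermore,
\[
|\xi|^2-\xi\cdot\nabla\psi=|\zeta|^2-\zeta\cdot\nabla\psi\ge-\frac\mu2-\frac{|\zeta|^2}{1-a}.
\]
Consequently,
\[
\int_\Om\theta g\mu\le\ddt\int_\Om\big((g-g_0)\mu+g|\xi|^2\big)+2g_0\int_\Om\mu+\frac{2}{1-a}\int_\Om\theta g|\zeta|^2.
\]
We integrate over $(0,t_1)$. The first two terms on the right contribute a bounded amount by \eqref{eq:basic}. So does the last one, because $\zeta$ does not depend on $t$ and $\int_0^{t_1}2\theta g\dt\le1$ at every point. This bounds $\int_\Om G$.

The first inequality in \eqref{eq:GV} holds because $W(\cdot;t,t_1)\le V$ for $t\ge t_0$. The second follows from the first by the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:eps}
There is $\eta\in(0,1]$ with the following property. Let $x_0\in\overline\Om$, $r\le r_0$, and $t_1<T$. If
\begin{equation}\label{eq:quiet}
\int_{B_r(x_0)\cap\Om}\mu(t)\le\eta\qquad\text{for all }t\in[0,t_1],
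\end{equation}
then $\mu(x,t)\le16\,(r-|x-x_0|)^{-2}$ for $x\in B_r(x_0)\cap\Om$ and $t\in[0,t_1]$.
\end{lemma}

\begin{proof}
Let $M$ be the maximum of $(r-|x-x_0|)^2\mu(x,t)$ over $x\in\overline{B_r(x_0)}\cap\overline\Om$ and $t\le t_1$, attained at $(y,s)$. Suppose that $M>16$, and put $\lambda=\mu(y,s)^{-1/2}$. Then $r-|y-x_0|>4\lambda$. Hence $B_{2\lambda}(y)\subset B_r(x_0)$, and
\[
\mu\le4\lambda^{-2}\qquad\text{on }(B_{2\lambda}(y)\cap\Om)\times[0,t_1].
\]
By \eqref{eq:F1}, $|\Delta\psi|\le|F(0)|+C\lambda^{-2}$ on the same set.

The functions
\[
\tilde\psi(x,t)=\psi(y+\lambda x,\lambda^2t),\qquad\tilde\theta(x,t)=\lambda^2\theta(y+\lambda x,\lambda^2t)
\]
satisfy the differential equation in \eqref{eq:theta}. We use the notation of (P2). Since $\lambda\le1$ and $F(0)\in L^6(\Om)$, the quantities
\[
\tilde\theta,\qquad|\nabla\tilde\psi|,\qquad|\nabla\tilde\theta(0)|,\qquad\|\Delta\tilde\psi(t)\|_{L^6(D_2)}
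\]
are at most $C$ on $D_2$, up to time $s/\lambda^2$. On $\partial D$ we have $\tilde\psi=0$ and $\tilde\theta=\lambda^2$. We apply (P2) to $\tilde\psi(s/\lambda^2)$, and to $\tilde\theta$ with $\beta=a\nabla\tilde\psi$ and $f=\tilde\theta\Delta\tilde\psi$. This gives a uniform H\"older bound on $D_1$ for the function $x\mapsto\lambda^2\mu(y+\lambda x,s)$.

This function equals $1$ at the origin. So it is at least $1/2$ on $D_\rho$, for some $\rho\in(0,1)$ independent of $x_0$, $r$, and $t_1$. Changing variables, we get $\int_{B_r(x_0)\cap\Om}\mu(s)\ge\rho^2/2$. With $\eta=\rho^2/4$, this contradicts \eqref{eq:quiet}.
\end{proof}

We say that a ball $B_r(x_0)$ with $x_0\in\overline\Om$ and $r\le r_0$ is \emph{quiet up to time $t_1$} if \eqref{eq:quiet} holds. At the boundary, quiet balls come from the Dirichlet condition.

\begin{lemma}\label{lem:boundary}
There is $\rho>0$ such that $\mu$ is bounded on $\{x\in\Om:\operatorname{dist}(x,\partial\Om)<\rho\}\times[0,T)$.
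\end{lemma}

\begin{proof}
Let $x_0\in\partial\Om$. By compactness and Lemma~\ref{lem:eps}, it suffices to find a ball centered at $x_0$ that is quiet up to every $t_1<T$.

Let $0<\delta<\min(1,T)$ and $t_0=T-\delta$. Extend $\psi$ by zero outside $\Om$, and extend $W$ by the last expression in \eqref{eq:W}. As $t_1\uparrow T$, the functions $V=W(\cdot;t_0,t_1)$ increase to a limit $V_*$. By \eqref{eq:basic}, $V_*-\delta$ belongs to $H^1(\R^2)$ and vanishes outside $\Om$. For small $r$, a fixed fraction of $S=B_{2r}(x_0)$ lies outside $\Om$. So Poincar\'e's inequality gives
\[
\avg{V}{S}\le\avg{V_*}{S}\le\delta+C\|\nabla V_*\|_{L^2(S)}\le2\delta
\]
for all $t_1\in[t_0,T)$, once $r$ is small enough depending on $\delta$ and $x_0$. By (P4),
\begin{equation}\label{eq:Vsmall}
\avg{Ve^{2V}}{S}\le\avg{V}{S}^{1/2}\avg{e^{5V}}{S}^{1/2}\lesssim\delta^{1/2}.
\end{equation}

We test \eqref{eq:localenergy} with a standard cut-off function $\phi$ that is supported in $S$ and equals $1$ on $B_r(x_0)$. Both $H(\theta)$ and $H'(\theta)$ vanish on $\partial\Om$, so
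\[
\ddt\int_\Om\phi E\le\int_\Om H(\theta)\Delta\phi-\int_\Om\theta H'(\theta)\nabla\psi\cdot\nabla\phi.
\]
For $a<1$ we have $H(\theta)+\theta|H'(\theta)|\lesssim1+\theta$. Using \eqref{eq:basic}, Lemma~\ref{lem:G}, and \eqref{eq:Vsmall}, we obtain
\begin{align*}
\int_\Om\phi E(t_1)-\int_\Om\phi E(t_0)&\lesssim\int_{t_0}^{t_1}\!\!\int_{S\cap\Om}(1+\theta)\big(r^{-2}+r^{-1}|\nabla\psi|\big)\\
&\lesssim\delta+\avg{V}{S}+\avg{Ve^{2V}}{S}^{1/2}\lesssim\delta^{1/4}.
\end{align*}
The density $E$ is bounded on $\Om\times[0,t_0]$, and $\mu\lesssim1+E$. Hence
\[
\int_{B_r(x_0)\cap\Om}\mu(t)\le C\delta^{1/4}+C(\delta)r^2\qquad\text{for all }t<T.
\]
This is at most $\eta$ if we choose first $\delta$ and then $r$ small.
\end{proof}

In the interior, we measure how fast a quiet ball can shrink in terms of $W$ at its center.

\begin{lemma}\label{lem:shrink}
There are $\sigma\in(0,1)$ and $\kappa>0$ with the following property. Let $B_\rho(x_0)\subset\Om$ be quiet up to time $t_0$. If $t_0\le t_1<T$ and $W(x_0;t_0,t_1)\le\kappa$, then $B_{\sigma\rho}(x_0)$ is quiet up to time $t_1$.
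\end{lemma}

\begin{proof}
We may take $x_0=0$. By Lemma~\ref{lem:eps}, $\mu\le64\rho^{-2}$ on $B_{\rho/2}\times[0,t_0]$. Define $\sigma$ by $256\pi\sigma^2=\eta/2$ and put $\ell=2\sigma\rho\le\rho/2$. Then
\begin{equation}\label{eq:start}
\int_{B_\ell}\mu(t)\le\frac\eta2\quad\text{and}\quad\mu(t)\le\ell^{-2}\ \text{ on }B_\ell\qquad\text{for }t\le t_0.
\end{equation}
Let $t_2$ be the largest time in $[t_0,t_1]$ such that $W(\cdot;t_0,t_2)\le1$ on $\overline{B_{\ell/2}}$. Put $V=W(\cdot;t_0,t_2)$ and $G=G(\cdot;t_2)$. Poincar\'e's inequality and \eqref{eq:basic} give $\avg{V}{B_\ell}\lesssim1$. So, by (P4),
\begin{equation}\label{eq:exp}
\avg{e^{24V}}{B_\ell}\lesssim1.
\end{equation}
For $t\in[t_0,t_2]$, let $J=\int_{t_0}^t\theta\nabla\psi\ds$. Integrating \eqref{eq:cons} in time gives
\begin{align}
\mu(t)&=\mu(t_0)+\Delta W(\cdot;t_0,t)+\dv J,\label{eq:I1}\\
\tfrac12|\nabla\psi(t)|^2&=\tfrac12|\nabla\psi(t_0)|^2+F(t_0)-F(t)+\dv J.\label{eq:I2}
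\end{align}
By \eqref{eq:GV} and \eqref{eq:F2},
\begin{equation}\label{eq:JF}
|J|\lesssim V^{1/2}e^VG^{1/2},\qquad|F(t)|\le|F(t_0)|+Ce^{2V}G.
\end{equation}

\emph{Step 1: a ring of quiet balls.} Let $N$ be a large integer and $r=\ell/(16N)$. The constants in this step do not depend on $N$. Divide $B_\ell\setminus B_{\ell/2}$ into $N$ concentric annuli of width $8r$. By Lemma~\ref{lem:G}, one of them, $\mathcal A$, satisfies
\[
\int_{\mathcal A}G\lesssim N^{-1}.
\]
Let $R$ be its middle radius and let $|y|=R$, so that $B_{4r}(y)\subset\mathcal A$. By \eqref{eq:start} and \eqref{eq:F1},
\[
\int_{B_{4r}(y)}\big(\mu(t_0)+|F(t_0)|\big)\lesssim N^{-2}+r^{5/3}\|F(0)\|_6\lesssim N^{-1}.
\]
We test \eqref{eq:I2} with $\phi e^{-2V}$, where the cut-off function $\phi$ is supported in $B_{4r}(y)$ and equals $1$ on $B_{2r}(y)$. By \eqref{eq:JF}, $e^{-2V}|J|\lesssim G^{1/2}$. Since $\|\nabla\phi\|_2+\|\nabla V\|_2\lesssim1$, we find
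\[
\int_{B_{2r}(y)}e^{-2V}|\nabla\psi(t)|^2\lesssim N^{-1}+\int_{\mathcal A}G+\int_{\mathcal A}G^{1/2}\big(|\nabla\phi|+|\nabla V|\big)\lesssim N^{-1/2}.
\]
By H\"older's inequality and \eqref{eq:exp},
\[
\avg{e^{3V}}{B_{2r}(y)}\le\avg{e^{24V}}{B_{2r}(y)}^{1/8}\lesssim N^{1/4}.
\]
Next we test \eqref{eq:I1} with a cut-off function that is supported in $B_{2r}(y)$ and equals $1$ on $B_r(y)$. Since $\nabla W(\cdot;t_0,t)=\nabla\psi(t)-\nabla\psi(t_0)$, this gives
\begin{align*}
\int_{B_r(y)}\mu(t)&\lesssim N^{-1}+\frac1r\int_{B_{2r}(y)}\big(|\nabla\psi(t_0)|+|\nabla\psi(t)|+|J|\big)\\
&\lesssim N^{-1}+\avg{e^{3V}}{B_{2r}(y)}^{1/2}\Big(\int_{B_{2r}(y)}\big(e^{-2V}|\nabla\psi(t)|^2+G\big)\Big)^{1/2}\\
&\lesssim N^{-1}+N^{1/8}N^{-1/4}.
\end{align*}
We now fix $N$ so large that the left-hand side is at most $\eta$. Together with \eqref{eq:start}, this shows that every ball $B_r(y)$ with $|y|=R$ is quiet up to time $t_2$. By Lemma~\ref{lem:eps},
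\begin{equation}\label{eq:ring}
\mu(x,t)\le64r^{-2}\qquad\text{if }\big||x|-R\big|\le r/2,\quad t\le t_2.
\end{equation}

\emph{Step 2: the flux through the ring.} For $\delta\in(0,1)$, let $t_3$ be the largest time in $[t_0,t_2]$ such that $W(\cdot;t_0,t_3)\le\delta$ on $\overline{B_{R+r/4}}$. Let $\phi$ be a cut-off function that is supported in $B_{R+r/4}$ and equals $1$ on $B_R$. For $t\in[t_0,t_3]$, estimate \eqref{eq:ring} gives $|J|\lesssim\delta/r$ on the support of $\nabla\phi$. Since $R\le16Nr$, \eqref{eq:I1} and \eqref{eq:start} yield
\[
\int_{B_R}\mu(t)\le\frac\eta2+\int W(\cdot;t_0,t)|\Delta\phi|+\int|J||\nabla\phi|\le\frac\eta2+C\delta.
\]
We fix $\delta$ so that $C\delta\le\eta/2$. Then $B_R$ is quiet up to time $t_3$. Lemma~\ref{lem:eps} and \eqref{eq:ring} together give
\begin{equation}\label{eq:disc}
\mu\le64r^{-2}\qquad\text{on }B_{R+r/2}\times[0,t_3].
\end{equation}

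\emph{Step 3: comparison with the center.} On the cylinder in \eqref{eq:disc} we have $|\nabla\psi|\lesssim r^{-1}$ and $|\psi_t|\lesssim r^{-2}$. After rescaling space by $r$ and time by $r^2$, we can therefore apply (P3) to equation \eqref{eq:z}. The values of $\psi$ at the two points compared in (P3) differ by at most $C$. So, for $0<\tau<1$,
\[
\theta(x,t)\le C_\tau\,\theta(0,t+\tau r^2)\qquad\text{if }|x|\le R+r/4,\quad\tau r^2\le t\le t_3-\tau r^2.
\]
We integrate this over $[t_0+\tau r^2,t_3-\tau r^2]$, which may be empty, and use \eqref{eq:disc} on the rest of $[t_0,t_3]$. The result is
\[
W(x;t_0,t_3)\le128\tau+C_\tau W(0;t_0,t_3)\le128\tau+C_\tau\kappa\qquad\text{for }|x|\le R+r/4.
\]
With $\tau=\delta/512$ and $\kappa=\delta/(4C_\tau)$, the right-hand side equals $\delta/2$. The maximality of $t_3$ and the continuity of $W$ force $t_3=t_2$. Since $R>\ell/2$ and $\delta/2<1$, the maximality of $t_2$ then forces $t_2=t_1$. Thus $B_R$, and with it $B_{\ell/2}=B_{\sigma\rho}$, is quiet up to time $t_1$.

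The constants $\sigma$, $N$, $\delta$, $\tau$, $\kappa$ were chosen in this order, independently of $x_0$, $\rho$, $t_0$, and $t_1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Only the case $d=2$, $0<a<1$ remains. Take $\rho$ from Lemma~\ref{lem:boundary}, and reduce it so that $\rho\le r_0$ and $\pi\rho^2\max\mu(0)\le\eta$. Let $x\in\Om$ with $\operatorname{dist}(x,\partial\Om)\ge\rho$, and let $t<T$. The ball $B_\rho(x)$ is quiet up to time $0$.

Divide $[0,t]$ into $n\le1+W(x;0,t)/\kappa$ intervals, on each of which the integral of $\theta(x,\cdot)$ is at most $\kappa$. After $n$ applications of Lemma~\ref{lem:shrink}, the ball $B_{\sigma^n\rho}(x)$ is quiet up to time $t$. By Lemma~\ref{lem:eps} and \eqref{eq:W},
\[
\mu(x,t)\le16\rho^{-2}\sigma^{-2n}\lesssim e^{K\psi(x,t)},\qquad K=\frac2\kappa\log\frac1\sigma.
\]
Combined with Lemma~\ref{lem:boundary}, this gives
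\begin{equation}\label{eq:final}
\theta+|\nabla\psi|^2\lesssim1+e^{K\psi}\qquad\text{in }Q.
\end{equation}
By \eqref{eq:energy} and (P4), the right-hand side is bounded in $L^2(\Om)$, uniformly in $t<T$. So $\psi(t)$ is bounded in $W_0^{1,4}(\Om)\subset L^\infty(\Om)$. Using \eqref{eq:final} once more, we conclude that $\theta$ is bounded on $Q$. This contradicts Proposition~\ref{prop:local}(iii). Hence $T_*=\infty$, and the other assertions follow from Proposition~\ref{prop:local}.
\end{proof}

\section*{Conclusion and Outlook}

Solutions of the Blackstock equation whose squared speed of sound is initially non-negative remain regular for all time, regardless of their amplitude. We have proved this for every $B/A>0$ in the plane, and for $0<B/A\le4/3$ in space.

The case $d=3$ with $B/A>4/3$, which contains liquids, is not settled here. The scaling $\theta\mapsto\lambda^2\theta(\lambda x,\lambda^2t)$ leaves the $L^{d/2}$ norm invariant, whereas the energy controls $\theta$ in $L^{\max(a,1)}$. Assumption~\ref{as:a} thus describes exactly the cases in which this control is not supercritical. For $d=3$ and $4/3<B/A<2$, Lemma~\ref{lem:gas} still shows that blow-up at a time $T$ requires $\int_0^T\|\psi_t\|_2^4\dt=\infty$.

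Apart from the energy identity, our bounds depend on the time interval. We therefore do not prove that large solutions decay exponentially, as small ones do~\cite{FNW,NS23}. Bounds that are uniform in time would be the natural next step.

\end{document}
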